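\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TV}{\mathrm{TV}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{(Step #1)}}
\allowdisplaybreaks

\title{On the Inverse Problem of Determining a Layered Wave Speed\\ from a Single Seismic Trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a depth-dependent wave speed in a three-dimensional half-space from the signal that one point source produces at one point of the surface. The speed is only assumed to have bounded variation. First, for a coincident source and receiver, we prove that a record of finite length determines the speed down to the optimal depth. When the speed has no large jumps, we obtain a two-sided Lipschitz stability estimate. Both results follow from a Volterra equation of the second kind with a measure-valued kernel. Then we treat a receiver at an arbitrary positive distance from the source, for a medium that is homogeneous below some interface. We prove that the tail of the single trace determines the speed, the source wavelet, the source depth and the distance simultaneously, up to an unavoidable change of the unit of length.
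\end{abstract}

\section{Introduction}

Much of what is known about the crust and the seabed is inferred from waves that are generated at one point and recorded at another. To a first approximation these media are horizontally layered, and the recovery of a layered medium from surface recordings is a basic inverse problem of seismology and ocean acoustics (see, e.g., the surveys \cite{BB,Symes}). The classical theory takes the response to a plane wave as its data. For a point source, that response has to be synthesized from receivers covering the surface. Often only one instrument is available, and the source may be outside the control of the observer. Inversions are carried out in this situation as well, e.g., with a single hydrophone \cite{JBM}, and it is natural to ask whether such data determine the medium.

We consider the standard scalar model
\begin{equation}\label{eq:wave}
\begin{aligned}
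&c(z)^{-2}\partial_t^2u-\Delta u=2\pi f(t)\delta(x)\delta(z-d),\qquad x\in\R^2,\ z>0,\ t\in\R,\\
&\partial_zu|_{z=0}=0,\qquad u|_{t<0}=0,
\end{aligned}
\end{equation}
where $z$ is the depth, $c$ is the wave speed, $f$ is the source wavelet, and $d\ge0$ is the source depth. The data consist of one \emph{trace} $t\mapsto u(x,0,t)$, recorded at a fixed point $x$. The number $h=|x|$ is called the \emph{offset}. Both the trace and the speed are functions of one variable. Nevertheless, the problem does not reduce to one space dimension, because the trace mixes plane waves of all directions, including head waves and guided waves.

Our contributions are as follows. First, for $h=d=0$, we show that the impulse response up to time $T$ determines any speed of bounded variation down to the depth whose two-way travel time is $T$. Second, for speeds without large jumps, we show that the $L^1$ distance between two media is equivalent to a natural distance between their data. These results are given in Theorem~\ref{thm:zero}. Third, we consider any offset $h>0$ and any speed of bounded variation that is constant below an interface of unknown depth. In Theorem~\ref{thm:offset} we show that the trace on any half-line $t>T_0$ determines all of $c$, $f$, $d$ and $h$, up to the scaling
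\begin{equation}\label{eq:scaling}
(c,f,d,h)\mapsto\big(\alpha c(\cdot/\alpha),\,\alpha f,\,\alpha d,\,\alpha h\big),\qquad\alpha>0,
\end{equation}
which leaves the trace unchanged. The wavelet is only required to decay exponentially. The uniqueness results involve no smallness, monotonicity or genericity condition, so low-velocity zones, caustics and infinitely many interfaces are allowed.

Let us compare these results with earlier work. The uniqueness theorems for one source-receiver pair in three dimensions that we know of concern a lower-order coefficient of an operator with constant speed. Rakesh studied a layered medium with a point source in \cite{R03}. In \cite{R08} he proved uniqueness, for a coincident pair, among potentials that are ordered or radial. Vashisth \cite{V17} treated a separated pair for potentials that are ordered, or constant on the ellipsoids whose foci are the source and the receiver. These results were extended to a damping coefficient in \cite{V19}, and recently to systems in \cite{BV}. In this setting the wave fronts are known in advance, and the symmetry used for a separated pair excludes layered media. Results for a layered speed, including those with an unknown wavelet, use data along the surface or several plane-wave components \cite{BLSSS,Nagayasu,Romanov07,SS}. The joint recovery of a speed and a source from one passive measurement has been established in one dimension \cite{Feiz}, and for certain piecewise constant speeds from data on a whole boundary \cite{KL}. We are not aware of an earlier uniqueness theorem for a general layered speed from one trace at positive offset, even with a known source.

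The proofs use several classical ideas. At zero offset we compare two media by an integral identity, as in \cite{SS,Stefanov,V17}, and derive a Volterra equation of the second kind, a method developed at length in \cite{Romanov87}. We compute its kernel by the Cagniard--de Hoop substitution \cite{deHoop} and the Bremmer series \cite{Bremmer}. At positive offset we continue an eigenvalue analytically in a coupling constant, in the spirit of \cite{BW,Nuss}, until it becomes a resonance in the asymptotic regime described in \cite{Regge,Zworski}. There the Born approximation is exponentially accurate, which allows us to read off the medium.

Section~\ref{sec:direct} defines the trace and gives a formula for it. Section~\ref{sec:zero} deals with zero offset, and Section~\ref{sec:offset} with positive offset and an unknown source. These two sections are independent of each other.

\section{Well-posedness of the direct problem}\label{sec:direct}

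We work with $n=c^{-2}$, and write $\TV$ for the total variation and a hat for the Laplace transform in time. When two media are compared, all associated quantities carry a subscript $i=1,2$. The following condition is in force throughout.

\begin{assumption}\label{ass:1}
The function $n$ is right continuous on $[0,\infty)$, and $0<n_-\le n\le n_+$ and $\TV(n)\le V$ for some constants $n_-$, $n_+$ and $V$.
\end{assumption}

Let $X=(x,z)$ and $X_\pm=(0,\pm d)$. We interpret \eqref{eq:wave} by even reflection in $z$, which also covers the case $d=0$. Thus $\hat u=\hat fU$, where
\begin{equation}\label{eq:helm}
\big(s^2n(|z|)-\Delta\big)U=2\pi(\delta_{X_+}+\delta_{X_-})\quad\text{in }\R^3.
\end{equation}
The transfer function from the source to the receiver is
\[
D(s)=U((x,0),s)\quad\text{if }h+d>0,\qquad
D(s)=\lim_{X\to0}\Big(U(X,s)-\frac1{|X|}\Big)\quad\text{if }h=d=0.
\]
The singular term removed in the second case does not depend on the medium.

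For $s>0$ and $\xi\ge0$, let $G(z,y)>0$ be the Green's function of $-\partial_z^2+\xi^2+s^2n$ on $(0,\infty)$ with the Neumann condition at $0$. Put $g(z)=g(z;\xi,s)=G(z,0)$. This is the decaying solution of $g''=(\xi^2+s^2n)g$ with $g'(0)=-1$. We denote by $J_0$ the Bessel function of order zero.

\begin{proposition}\label{prop:direct}
For $\Re s>0$, problem \eqref{eq:helm} has a unique solution $U\in L^2(\R^3)$. The function $D$ is holomorphic in $\Re s>0$, and it is the Laplace transform of a distribution $R$ supported in $[0,\infty)$. Moreover, for $s>0$,
\begin{equation}\label{eq:gbound}
\frac{e^{-k_+z}}{k_+}\le g(z;\xi,s)\le\frac{e^{-k_-z}}{k_-},\qquad k_\pm=\sqrt{\xi^2+s^2n_\pm},
\end{equation}
and for two media with the same $h$ and $d$,
\begin{equation}\label{eq:hankel}
D_1(s)-D_2(s)=\int_0^\infty J_0(h\xi)\,(g_1-g_2)(d;\xi,s)\,\xi\dd\xi.
\end{equation}
\end{proposition}

\begin{proof}
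Let $\Phi=\frac12\sum_\pm e^{-s|X-X_\pm|}/|X-X_\pm|$, which belongs to $L^2(\R^3)$. Then $v=U-\Phi$ must solve $(s^2n-\Delta)v=s^2(1-n)\Phi$. We have
\[
\Re\int\bar s\,\big(s^2n|v|^2+|\nabla v|^2\big)=\Re s\int\big(|s|^2n|v|^2+|\nabla v|^2\big).
\]
By the Lax--Milgram theorem and elliptic regularity, there is a unique solution $v$, and it belongs to $H^2(\R^3)\subset C(\R^3)$. It is holomorphic in $s$, and its $H^2$ norm is polynomially bounded in $\Re s\ge1$. This proves the assertions on $U$ and $D$. The resolvent identity reads
\begin{equation}\label{eq:resolvent}
g_1(z)-g_2(z)=-s^2\int_0^\infty(n_1-n_2)(y)G_1(z,y)g_2(y)\dd y.
\end{equation}
Comparison with the constant media $n_\pm$ gives \eqref{eq:gbound}. Finally, the Fourier transform in $x$ of $(U_1-U_2)|_{z=0}$ equals $2\pi(g_1-g_2)(d;|\xi|,s)$. By \eqref{eq:gbound} it is $O(|\xi|^{-3})$ and hence integrable on $\R^2$. Fourier inversion gives \eqref{eq:hankel}.
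\end{proof}

We call $R$ the \emph{impulse response}. The trace generated by the wavelet $f$ is $f*R$. For a constant medium $n=\beta^2$ we have $D(s)=e^{-\beta s\varrho}/\varrho$ if $\varrho=\sqrt{h^2+d^2}>0$, and $D(s)=-\beta s$ if $\varrho=0$.

\section{Inverse problem at zero offset}\label{sec:zero}

In this section $h=d=0$, and the aim is to recover $n$ from $R$ on a finite time interval. It is convenient to use the equivalent data $p=t_+*R$, the response to the ramp $t_+=\max(t,0)$. The letter $C$ denotes positive constants that depend only on $n_-$, $n_+$ and $V$.

\subsection{Reformulation as a Volterra equation}

Consider two media. Since $\hat p=s^{-2}D$, the identities \eqref{eq:hankel} and \eqref{eq:resolvent} give
\begin{equation}\label{eq:identity}
\hat p_1(s)-\hat p_2(s)=-\int_0^\infty(n_1-n_2)(z)K(z,s)\dd z,\qquad
K(z,s)=\int_0^\infty(g_1g_2)(z;\xi,s)\,\xi\dd\xi.
\end{equation}
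The integrals converge absolutely by \eqref{eq:gbound}. To describe $K$ in the time domain, we introduce a travel time $\tau$ and a finite measure $\rho$ on $(0,\infty)$ by
\[
\tau(z)=\int_0^z\big(\sqrt{n_1}+\sqrt{n_2}\big)\dd y,\qquad
\rho=\frac{|\mathrm dn_1|+|\mathrm dn_2|}{4n_-}.
\]
For $\omega\ge1$, we set
\begin{gather*}
e_\omega(z)=\int_{(z,\infty)}e^{-2\omega\sqrt{n_-}\,(y-z)}\dd\rho(y),\qquad
\vartheta_\omega=e_\omega(0)+\int e_\omega\dd\rho,\\
E_\omega(z)=\vartheta_\omega+e_\omega(z)+\frac{\rho((0,z])}{1+\omega z}.
\end{gather*}
By dominated convergence, $\vartheta_\omega\to0$ as $\omega\to\infty$.

\begin{lemma}\label{lem:kernel}
There are constants $b_0,C_0>0$, depending only on $n_\pm$ and $V$, and a measurable family of signed measures $\mu_z=b_z\delta_{\tau(z)}+\nu_z$ on $[\tau(z),\infty)$ with the following property. If $\vartheta_\omega\le1/4$, then for almost every $z>0$,
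\begin{gather}
K(z,s)=\int_0^\infty e^{-st}\mu_z([0,t])\frac{\mathrm dt}{t},\qquad s>\omega,\label{eq:Kmu}\\
b_0\le b_z\le C_0,\qquad\int e^{-\omega(t-\tau(z))}\dd|\nu_z|(t)\le C_0E_\omega(z).\label{eq:mubound}
\end{gather}
\end{lemma}

\begin{proof}
The proof has four steps. In the first three, $n_1$ and $n_2$ are step functions with finitely many jumps, $z$ is not a jump point, and we assume only that $\vartheta_\omega\le1/2$.

\step{1} We expand $g$ in rays, for either of the two media. Let $\eta\ge0$, $\sigma=\sqrt{n+\eta}$ and $\gamma(z)=s\,g(z;s\sqrt\eta,s)$. Then $\gamma''=s^2\sigma^2\gamma$, $\gamma'(0)=-s$, and
\begin{equation}\label{eq:Keta}
K(z,s)=\frac12\int_0^\infty\gamma_1(z)\gamma_2(z)\dd\eta.
\end{equation}
In each layer write $\gamma=(\sigma(0)\sigma(z))^{-1/2}(\gamma^\downarrow+\gamma^\uparrow)$, where $\gamma^\downarrow$ and $\gamma^\uparrow$ are multiples of $e^{-s\sigma z}$ and $e^{s\sigma z}$, respectively. The boundary conditions say that $\gamma^\downarrow(0)=1+\gamma^\uparrow(0)$, and that $\gamma^\uparrow=0$ below the last jump. At a jump point $y$, let the subscripts $\pm$ denote the limits at $y\pm0$. The continuity of $\gamma$ and $\gamma'$ is equivalent to
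\[
\gamma^\downarrow_+=\sqrt{1-r^2}\,\gamma^\downarrow_-+r\gamma^\uparrow_+,\qquad
\gamma^\uparrow_-=-r\gamma^\downarrow_-+\sqrt{1-r^2}\,\gamma^\uparrow_+,\qquad
r=\frac{\sigma_+-\sigma_-}{\sigma_++\sigma_-}.
\]
Since $r=(n(y)-n(y-))/(\sigma_++\sigma_-)^2$, the sign of $r$ is independent of $\eta$, $|r|$ decreases in $\eta$, and $|r|\le\rho(\{y\})$.

A \emph{ray} $\Gamma$ is a path in $[0,\infty)$ that starts downward from $0$, ends at $z$, and reverses its direction finitely many times, each time at a jump point or at $0$. Its travel time is $t_\Gamma(\eta)=\int_\Gamma\sigma$, the integral being taken with respect to arc length. Its amplitude $a_\Gamma(\eta)$ is $(\sigma(0)\sigma(z))^{-1/2}$ times a factor $\pm r$ for each reflection at a jump and a factor $\sqrt{1-r^2}$ for each transmission. Let $\rho_\Gamma$ be the product of the numbers $\rho(\{y\})$ over the reflections at jumps. The \emph{direct} ray $\Gamma^0$ has no reflection.

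A ray is determined by the list of its upward legs, and $t_\Gamma(0)-t_{\Gamma^0}(0)$ is at least $2\sqrt{n_-}$ times their total length. Each upward leg starts at a jump. It ends at a strictly smaller depth, which is a jump point, or $0$, or (for the last leg only) $z$. Summing over all such lists, we obtain
\begin{equation}\label{eq:raysum}
\sum_{\Gamma\ne\Gamma^0}\rho_\Gamma e^{-\omega(t_\Gamma(0)-t_{\Gamma^0}(0))}
\le(1+e_\omega(z))\sum_{j\ge0}\vartheta_\omega^j-1\le2\big(\vartheta_\omega+e_\omega(z)\big).
\end{equation}
Hence $\sum_\Gamma a_\Gamma e^{-st_\Gamma}$ converges absolutely for $s\ge\omega$ and $\eta\ge0$. Its two parts, formed by the rays that arrive downward and upward, satisfy the boundary and jump conditions above. So the sum equals $\gamma(z)$.

\step{2} We integrate in $\eta$. Take a ray $\Gamma_1$ in the first medium and a ray $\Gamma_2$ in the second. The function $t(\eta)=t_{\Gamma_1}(\eta)+t_{\Gamma_2}(\eta)$ increases strictly from $t(0)\ge\tau(z)$ to infinity. Denote its inverse by $\eta(t)$. The contribution of the pair to \eqref{eq:Keta} is
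\[
\int_{t(0)}^\infty e^{-st}B(\eta(t))\frac{\mathrm dt}t,\qquad
B(\eta)=a_{\Gamma_1}(\eta)a_{\Gamma_2}(\eta)\frac{t(\eta)}{2t'(\eta)}.
\]
Here $B$ is the product of all reflection and transmission factors of the two rays and of
\[
\Lambda=\big(\sigma_1(0)\sigma_1(z)\sigma_2(0)\sigma_2(z)\big)^{-1/2}\,
\frac{\int_{\Gamma_1}\sigma_1+\int_{\Gamma_2}\sigma_2}{\int_{\Gamma_1}\sigma_1^{-1}+\int_{\Gamma_2}\sigma_2^{-1}}.
\]
This expression does not change when each $\sigma_i$ is replaced by $\sigma_i/\sqrt{1+\eta}$. The latter function lies between $C^{-1}$ and $C$, and its logarithmic derivative in $\eta$ is at most $C(1+\eta)^{-2}$ in modulus. Therefore $C^{-1}\le\Lambda\le C$ and $|\Lambda'|\le C(1+\eta)^{-2}$, uniformly over all pairs of rays. The product of the reflection factors is monotone in $\eta$ and bounded by $\rho_{\Gamma_1}\rho_{\Gamma_2}$. The product of the transmission factors is monotone and bounded by one. Consequently,
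\begin{equation}\label{eq:Bvar}
|B(0)|+\int_0^\infty|B'|\dd\eta\le C\rho_{\Gamma_1}\rho_{\Gamma_2}.
\end{equation}
We define $\mu_z$ as the sum, over all pairs, of the distributional derivatives of $t\mapsto B(\eta(t))\mathbf 1_{t\ge t(0)}$. By \eqref{eq:raysum} and \eqref{eq:Bvar}, the sum converges in the weighted norm of \eqref{eq:mubound}, and \eqref{eq:Kmu} holds. The pairs other than $(\Gamma^0,\Gamma^0)$ contribute at most $C(\vartheta_\omega+e_\omega(z))$ to that norm.

\step{3} We examine the pair $(\Gamma^0,\Gamma^0)$. It has $t(0)=\tau(z)$, and we put $b_z=B(0)$. Since $|r|$ is bounded away from one and $\sum|r|\le C$, the product of the transmission factors is at least $C^{-1}$. Thus $C^{-1}\le b_z\le C$. Next, let
\[
\tilde\sigma_i(y)=\frac{\sigma_i(y)}{\sigma_i(0)}=\Big(1+\frac{n_i(y)-n_i(0)}{n_i(0)+\eta}\Big)^{1/2},\qquad
\theta=\frac{\sigma_1(0)}{\sigma_1(0)+\sigma_2(0)},
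\]
and let $\langle\cdot\rangle$ denote the mean over $(0,z)$. Then
\[
\Lambda=\big(\tilde\sigma_1(z)\tilde\sigma_2(z)\big)^{-1/2}\,
\frac{1+\theta\langle\tilde\sigma_1-1\rangle+(1-\theta)\langle\tilde\sigma_2-1\rangle}
{1+(1-\theta)\langle\tilde\sigma_1^{-1}-1\rangle+\theta\langle\tilde\sigma_2^{-1}-1\rangle}.
\]
Write $\bar\rho=\rho((0,z])$. On $[0,z]$ we have $|\tilde\sigma_i-1|\le C\bar\rho$ and $|\partial_\eta\tilde\sigma_i|\le C\bar\rho(1+\eta)^{-2}$. Also $|\theta'|\le C(1+\eta)^{-2}$, and at a jump point $y$,
\[
\partial_\eta\log\sqrt{1-r^2}=\tfrac14(\sigma_+^{-1}-\sigma_-^{-1})^2\le C\rho(\{y\})(1+\eta)^{-2}.
\]
It follows that $|B'|\le C\bar\rho(1+\eta)^{-2}$. Since $t(\eta)-t(0)\ge2z(\sqrt{n_++\eta}-\sqrt{n_+})$, we conclude that
\[
\int_0^\infty e^{-\omega(t(\eta)-t(0))}|B'(\eta)|\dd\eta\le\frac{C\bar\rho}{1+\omega z}.
\]
Together with Step 2, this gives \eqref{eq:mubound}.

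\step{4} For general media, let $n_i^N(y)=n_i(\min\{\lfloor Ny\rfloor/N,N\})$. The associated measure $\rho^N$ is dominated by the image of $\rho$ under $y\mapsto\lceil Ny\rceil/N$. Hence
\[
\vartheta^N_\omega\le e^{2\omega\sqrt{n_-}/N}\vartheta_\omega,\qquad
e^N_\omega(z)\le e_\omega(z)+\rho((z-\tfrac1N,z]),\qquad
\rho^N((0,z])\le\rho((0,z]).
\]
Let $z$ be irrational and not an atom of $\rho$. Then Steps 1--3 apply for large $N$, and $\limsup_NE^N_\omega(z)\le E_\omega(z)$. Since $n_i^N\to n_i$ boundedly almost everywhere, we have $\tau^N(z)\to\tau(z)$, and \eqref{eq:gbound} and \eqref{eq:resolvent} give $K^N(z,s)\to K(z,s)$.

The measures $e^{-\omega t}\mu_z^N$ are bounded in total variation and supported in $[2\sqrt{n_-}z,\infty)$. The right-hand side of \eqref{eq:Kmu} is their integral against the function $e^{\omega t}\int_t^\infty e^{-st'}\mathrm dt'/t'$, which is continuous there and vanishes at infinity. So every weak-$*$ limit point satisfies \eqref{eq:Kmu}. By the injectivity of the Laplace transform, the whole sequence $\mu^N_z$ converges to a measure $\mu_z$, which is independent of $\omega$ and measurable in $z$. Put $b_z=\limsup_Nb_z^N$. Then \eqref{eq:mubound} follows from the lower semicontinuity of the total variation along a subsequence with $b^N_z\to b_z$.
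\end{proof}

We insert \eqref{eq:Kmu} in \eqref{eq:identity}. Fubini's theorem applies, because $|\mu_z|([0,t])\le Ce^{\omega t}$ and this quantity vanishes for $2\sqrt{n_-}z>t$. The result is
\[
t\,(p_1-p_2)(t)=-\int_0^\infty(n_1-n_2)(z)\,\mu_z([0,t])\dd z.
\]
Taking a constant medium for $n_2$ shows that $p$ is always a locally bounded function. Differentiation gives the following identity between measures on $(0,\infty)$:
\begin{equation}\label{eq:volterra}
-\partial_t\big(t(p_1-p_2)\big)=\int_0^\infty(n_1-n_2)(z)\,b_z\delta_{\tau(z)}\dd z+\int_0^\infty(n_1-n_2)(z)\,\nu_z\dd z.
\end{equation}
In the variable $t=\tau(z)$, this is a Volterra equation of the second kind for $n_1-n_2$.

\subsection{Uniqueness and stability of the inverse problem}

We can now state the main result for zero offset.

\begin{theorem}\label{thm:zero}
Let $n_1$ and $n_2$ satisfy Assumption~\ref{ass:1}, let $h=d=0$ and $T>0$, and define $Z$ by $\int_0^Z(c_1^{-1}+c_2^{-1})\dd z=T$.
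\begin{itemize}
\item[{\rm(i)}] We have $R_1=R_2$ on $(-\infty,T)$ if and only if $c_1=c_2$ on $[0,Z)$.
\item[{\rm(ii)}] There are $\varepsilon_0,C>0$, depending only on $n_\pm$ and $V$, with the following property. Suppose that, for some $\ell\in(0,1]$, both $n_1$ and $n_2$ have variation at most $\varepsilon_0$ on every interval $[z,z+\ell]$. Then
\[
C^{-1}e^{-T/\ell}\|n_1-n_2\|_{L^1(0,Z)}\le\TV_{(0,T)}\big(t(p_1-p_2)\big)\le Ce^{T/\ell}\|n_1-n_2\|_{L^1(0,Z)}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
We first derive a weighted inequality, and then choose the weight in two ways.

\step{1} Let $\vartheta_\omega\le1/4$ and $Y>0$. Let $\mathcal N(Y)$ be the integral of $e^{-\omega t}$ over $(0,\tau(Y))$ with respect to the variation of the measure \eqref{eq:volterra}. Only depths $z<Y$ contribute to it. Since $\tau$ is injective, the first term on the right of \eqref{eq:volterra} has weighted variation exactly $\int_0^Y|n_1-n_2|b_ze^{-\omega\tau}\dd z$. By \eqref{eq:mubound},
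\begin{equation}\label{eq:weighted}
\int_0^Y\big(b_0-C_0E_\omega\big)|n_1-n_2|e^{-\omega\tau}\dd z\le\mathcal N(Y)\le C\int_0^Y|n_1-n_2|e^{-\omega\tau}\dd z.
\end{equation}

\step{2} We prove (i). The condition on $R_1$ and $R_2$ is equivalent to $p_1=p_2$ on $(0,T)$, and thus to $\mathcal N(Z)=0$. The upper bound in \eqref{eq:weighted} gives one implication. Conversely, suppose that $\mathcal N(Z)=0$. Let $z_0\in[0,Z]$ be maximal such that $n_1=n_2$ on $[0,z_0)$, and suppose that $z_0<Z$. Choose $\varepsilon\in(0,Z-z_0)$ so that $C_0\rho((z_0,z_0+2\varepsilon))\le b_0/4$. For $z\in(z_0,z_0+\varepsilon)$,
\[
e_\omega(z)\le\rho((z_0,z_0+2\varepsilon))+Ce^{-2\omega\sqrt{n_-}\,\varepsilon}.
\]
The other two terms of $E_\omega(z)$ tend to zero uniformly in $z$ as $\omega\to\infty$, since $\rho((0,z])\to0$ as $z\to0$. Hence $C_0E_\omega\le b_0/2$ on $(z_0,z_0+\varepsilon)$ for large $\omega$. Now \eqref{eq:weighted} with $Y=z_0+\varepsilon$ and right continuity give $n_1=n_2$ on $[0,z_0+\varepsilon)$, a contradiction.

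\step{3} For (ii), take $\omega=1/\ell$. Splitting the integrals into intervals of length $\ell$ gives $e_\omega\le C\varepsilon_0$ and $\rho((0,z])\le C\varepsilon_0(1+\omega z)$. Thus $E_\omega\le C\varepsilon_0$ everywhere. For small $\varepsilon_0$ we have $\vartheta_\omega\le1/4$ and $C_0E_\omega\le b_0/2$, and the estimate follows from \eqref{eq:weighted} with $Y=Z$.
\end{proof}

\begin{remark}
Part (ii) holds uniformly on any class of speeds that satisfy Assumption~\ref{ass:1} and have a common Lipschitz constant, and it also allows small jumps. Part (i) allows jumps of any size. By the Titchmarsh convolution theorem, it remains true when $R_i$ is replaced by $f*R_i$, for any known wavelet $f$ with $\min\operatorname{supp}f=0$.
\end{remark}

\section{Inverse problem at positive offset with an unknown source}\label{sec:offset}

When $h>0$, the first arrival may already have passed through a whole range of depths, and the triangular structure of \eqref{eq:volterra} is lost. We use the behavior of the trace at large times instead, under the following conditions.

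\begin{assumption}\label{ass:2}
{\rm(i)} Assumption~\ref{ass:1} holds, and there are $H,\beta>0$ such that $n=\beta^2$ on $[H,\infty)$ and $n(H-)\ne\beta^2$; {\rm(ii)} the wavelet $f$ is a nonzero distribution supported in $[0,\infty)$, and $e^{\varepsilon t}f$ is tempered for some $\varepsilon>0$; and {\rm(iii)} $h>0$ and $d\ge0$.
\end{assumption}

Condition (i) holds, in particular, for every nonconstant medium with finitely many homogeneous layers. Condition (ii) covers every pulse of finite duration with any starting time $t\ge0$. None of $H$, $\beta$, $f$, $h$ and $d$ is assumed known. The scaling \eqref{eq:scaling} replaces $U(X,s)$ by $\alpha^{-1}U(X/\alpha,s)$ and therefore preserves the trace. In Sections~\ref{sec:pole} and~\ref{sec:cont} we use it to normalize $h=1$. Constants may now depend on the media and the sources.

We shall use the following standard facts \cite{Watson}. The function $J_0$ is even and entire, and
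\begin{equation}\label{eq:bessel}
J_0(w)=\sqrt{\frac2{\pi w}}\Big(\cos\big(w-\tfrac\pi4\big)+O\big(|w|^{-1}e^{|\Im w|}\big)\Big),\qquad\Re w\ge0,\ |w|\to\infty.
\end{equation}
All its zeros are real, and the negative ones $w_1>w_2>\cdots$ satisfy $w_l=-\pi(l-\frac14)+o(1)$.

\subsection{Reformulation in terms of the fundamental pole}\label{sec:pole}

Let $q=n-\beta^2$. For $(k,\lambda)\in\C^2$, let $\psi(z)=\psi(z;k,\lambda)$ solve
\[
\psi''=(k^2+\lambda q)\psi,\qquad\psi(z)=e^{-kz}\quad\text{for }z\ge H,
\]
and put $W(k,\lambda)=-\psi'(0)$. These functions are entire in $(k,\lambda)$, and
\[
g(z;\xi,s)=\frac{\psi(z)}{W}\qquad\text{for }k=\sqrt{\xi^2+\beta^2s^2},\quad\lambda=s^2.
\]
Their Born approximations involve the function
\[
F(k)=-\frac1{2k}\int_0^Hq(z)e^{-2kz}\dd z
=\frac1{4k^2}\Big(q(H-)e^{-2Hk}-q(0)-\int_{(0,H)}e^{-2kz}\dd q(z)\Big).
\]
By dominated convergence and then Cauchy's estimate,
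\begin{equation}\label{eq:F}
F(k)=\frac{q(H-)}{4k^2}e^{-2Hk}(1+o(1)),\qquad\frac{F'(k)}{F(k)}\to-2H,
\end{equation}
as $\Re k\to-\infty$, uniformly in $\Im k$.

To estimate the error of the approximation, note that $\chi(z)=e^{kz}\psi(z)$ satisfies
\[
\chi(z)=1+\frac\lambda{2k}\int_z^\infty\big(1-e^{-2k(y-z)}\big)q\chi\dd y,\qquad
\frac Wk=1+\frac\lambda{2k}\int_0^H\big(1+e^{-2ky}\big)q\chi\dd y.
\]
Let $|k|\ge1$, $|\lambda|\le L$ and $\kappa=\max(0,-\Re k)$. Gronwall's inequality gives
\begin{equation}\label{eq:chi}
e^{2\kappa z}|\chi(z)-1|\le C_L\frac{|\lambda|}{|k|}\int_0^He^{2\kappa y}\dd y,\qquad z\ge0.
\end{equation}
Replacing $\chi$ by $1$ in the two integrals, we obtain
\begin{equation}\label{eq:born}
\Big|\frac Wk-1+\lambda F\Big|+\big|\psi(0)-1-\lambda F\big|
\le C_L\Big(\frac{|\lambda|}{|k|}+\frac{|\lambda|^2e^{2H\kappa}}{|k|^2(1+\kappa)}\Big).
\end{equation}

Since $W(k,0)=k$, for small $|\lambda|$ the function $W(\cdot,\lambda)$ has exactly one zero $k^0(\lambda)$ in $|k|\le2$. This zero is simple and holomorphic in $\lambda$, and $k^0(0)=0$. We call it the \emph{fundamental pole}. To any simple zero $k$ of $W(\cdot,\lambda)$ we attach the amplitude
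\[
A(k,\lambda)=J_0\big(\sqrt{k^2-\beta^2\lambda}\big)\,\frac{k\,\psi(d;k,\lambda)}{\partial_kW(k,\lambda)}.
\]
The first factor is entire, because $J_0$ is even. The next lemma shows how the amplitude of the fundamental pole appears in the data.

\begin{lemma}\label{lem:log}
The function $A^0(\lambda)=A(k^0(\lambda),\lambda)$ does not vanish identically. Moreover, the function $D(s)+A^0(s^2)\log s$, defined for small $s>0$, extends holomorphically to a neighborhood of $0$.
\end{lemma}

\begin{proof}
We have $A^0=k^0(1+O(\lambda))$. Suppose that $W(0,\lambda)=0$ for a nonreal $\lambda$. Then $\psi'(0)=\psi'(H)=0$, so $\int_0^H|\psi'|^2+\lambda\int_0^Hq|\psi|^2=0$. Both integrals must vanish. Hence $\psi\equiv1$ and $q=0$, which is excluded. Thus $k^0\not\equiv0$.

Next we apply \eqref{eq:hankel} to $n$ and the constant $\beta^2$, whose transfer function is entire. Up to an entire function, $D(s)$ equals
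\[
\int_{\beta s}^\infty J_0\big(\sqrt{k^2-\beta^2s^2}\big)\Big(\frac{k\,\psi(d;k,s^2)}{W(k,s^2)}-e^{-kd}\Big)\dd k.
\]
For real $k\ge1$ and small complex $s$, the integrand is $O(k^{-3/2})$ by \eqref{eq:bessel}, \eqref{eq:chi} and \eqref{eq:born}. So the integral over $(1,\infty)$ is holomorphic near $s=0$. For $|k|<2$, the integrand is the sum of $A^0(s^2)/(k-k^0(s^2))$ and a holomorphic function of $(k,s)$. Finally,
\[
\int_{\beta s}^1\frac{\mathrm dk}{k-k^0(s^2)}=-\log s+\log\big(1-k^0(s^2)\big)-\log\Big(\beta-\frac{k^0(s^2)}s\Big),
\]
and the last two terms are holomorphic near $0$.
\end{proof}

\subsection{Analytic continuation of the fundamental pole}\label{sec:cont}

We begin with the remaining zeros of $W$. Let $W(k,\lambda)=0$, with $|k|\ge1$ and $0<|\lambda|\le L$. Since $|F|\le Ce^{2H\kappa}/|k|$, the estimate \eqref{eq:born} implies
\begin{equation}\label{eq:far}
|k|/|\lambda|\le C_Le^{2H\kappa}.
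\end{equation}
Suppose that $|k|/|\lambda|$ is large, so that $\kappa$ is large. By \eqref{eq:F}, the right-hand side of \eqref{eq:born} is at most $C_L(|\lambda|/\kappa)(1+|\lambda F(k)|)$ on the whole unit disc around $k$. We use this first at $k$, and then in Cauchy's estimate on the disc, to get
\begin{equation}\label{eq:zeros}
\lambda F(k)=1+O\Big(\frac{|\lambda|}\kappa\Big),\quad
\psi(0)=2+O\Big(\frac{|\lambda|}\kappa\Big),\quad
\frac{\partial_kW}k=-\frac{F'(k)}{F(k)}\Big(1+O\Big(\frac{|\lambda|}\kappa\Big)\Big).
\end{equation}
In particular, such a zero is simple. This applies to all zeros with large $|k|$ when $|\lambda|\le L$, and to all zeros other than $k^0(\lambda)$ when $|\lambda|$ is small.

\begin{lemma}\label{lem:loop}
There is a closed discrete set $\mathcal B\subset\C$, containing $0$, with the following properties.
\begin{itemize}
\item[{\rm(i)}] For $\lambda\notin\mathcal B$, every zero of $W(\cdot,\lambda)$ is simple and can be continued analytically along every path in $\C\setminus\mathcal B$ that starts at $\lambda$.
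\item[{\rm(ii)}] Let $\mathcal B'\supset\mathcal B$ be closed and discrete, and let $\lambda_*\notin\mathcal B'$ be small. Then there is a loop in $\C\setminus\mathcal B'$, based at $\lambda_*$, along which $k^0$ continues to a different zero.
\end{itemize}
\end{lemma}

\begin{proof}
By the preceding discussion, the projection of the analytic set $\{W=\partial_kW=0\}$ to the $\lambda$-plane is proper, and its image omits a neighborhood of $0$. The image of an analytic set under a proper holomorphic map is analytic (Remmert's theorem \cite{GR}), so this image is closed and discrete. Let $\mathcal B$ be its union with $\{0\}$.

Let $\lambda(t)$ be a path in $\C\setminus\mathcal B$, and suppose that a zero $k(t)$ has been continued for $t<t_0$. If $k(t)$ has a finite limit point as $t\to t_0$, that point is a simple zero of $W(\cdot,\lambda(t_0))$, and the implicit function theorem continues $k$ through $t_0$. Otherwise $|k(t)|\to\infty$. Then \eqref{eq:far}, \eqref{eq:zeros} and \eqref{eq:F} give $\Re k\to-\infty$ and
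\begin{equation}\label{eq:limit}
\lambda\,\frac{q(H-)}{4k^2}\,e^{-2Hk}\to1.
\end{equation}
So a continuous branch of $\log\lambda-2Hk-2\log(-k)$ stays bounded. This is impossible, since $\log\lambda(t)$ is bounded and $|k(t)|\to\infty$. This proves (i).

If $W(k,\lambda)=0$ and $\Re k>0$, then $\psi\in H^2(0,\infty)$ and $\psi'(0)=0$. Hence $\int|\psi'|^2+\int(k^2+\lambda q)|\psi|^2=0$. With $y=\|\psi'\|_{L^2}/\|\psi\|_{L^2}$, we find
\[
(\Re k)^2\le|k+iy|\,|k-iy|=|k^2+y^2|\le|\lambda|\,\|q\|_{L^\infty}.
\]
If (ii) failed, $k^0$ would extend to a single-valued holomorphic function on $\C\setminus\mathcal B'$ with $\Re k^0\le C|\lambda|^{1/2}$. Its singularities would be removable, because its real part is locally bounded above. By the Borel--Carath\'eodory inequality it would be constant, and hence zero. This contradicts Lemma~\ref{lem:log}.
\end{proof}

Fix a small $\delta>0$, and take a zero other than $k^0(\lambda_*)$ at a point $\lambda_*\in(0,\delta)$. We write $\lambda=e^\zeta$ and start from $\zeta=\log\lambda_*$. By Lemma~\ref{lem:loop}(i), this zero extends to a holomorphic function $k(\zeta)$ on the half-plane $\Re\zeta<\log\delta$. It never equals $k^0(e^\zeta)$, because all zeros are simple there. We call $k(\zeta)$ an \emph{escaping branch}, and define
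\[
\xi(\zeta)=k\,(1-\beta^2\lambda/k^2)^{1/2},\qquad P_d(w)=J_0(w)\cosh(dw).
\]

\begin{lemma}\label{lem:escape}
On an escaping branch, as $\Re\zeta\to-\infty$ and uniformly in $\Im\zeta$, we have
\begin{gather}
\Re\xi\to-\infty,\qquad\xi=\frac\zeta{2H}+O(\log|\zeta|),\qquad\xi'\to\frac1{2H},\label{eq:xi}\\
\lambda F(\xi)=1+O(\lambda),\qquad A(k,\lambda)=2P_d(\xi)\,\xi'\,(1+O(\lambda)).\label{eq:amp}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:far}, $\Re k\to-\infty$, so \eqref{eq:zeros} and \eqref{eq:limit} hold uniformly. Taking logarithms in \eqref{eq:limit} on a half-plane gives $2Hk+2\log(-k)=\zeta+O(1)$, and hence $k=\zeta/(2H)+O(\log|\zeta|)$. Next we differentiate the relation $\log(\lambda F(k))=O(\lambda)$ in $\zeta$, using Cauchy's estimate on unit discs. This gives
\[
k'=-\frac{F(k)}{F'(k)}(1+O(\lambda))\to\frac1{2H}.
\]
Together with \eqref{eq:zeros}, it shows that $k\psi(0)/\partial_kW=2k'(1+O(\lambda))$.

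At a zero of $W$ we have $\psi(d)=\psi(0)\varphi(d)$, where
\[
\varphi(z)=\cosh(kz)+\lambda\int_0^z\frac{\sinh(k(z-y))}k\,q(y)\varphi(y)\dd y.
\]
Gronwall's inequality gives $|\varphi(d)-\cosh(kd)|\le C|\lambda|e^{\kappa d}$. Also $|\cosh(kd)|\ge e^{\kappa d}/4$ for large $\kappa$. Thus
\[
A(k,\lambda)=2J_0(\xi)\cosh(kd)\,k'\,(1+O(\lambda)).
\]
Finally, $\xi-k=O(\lambda)$, and so $\xi'-k'=O(\lambda)$. Replacing $k$ by $\xi$ in $F(k)$, $\cosh(kd)$ and $k'$ therefore changes each of them by a factor $1+O(\lambda)$.
\end{proof}

\subsection{Uniqueness for the inverse problem}

We are now ready to prove the main result for positive offset.

\begin{theorem}\label{thm:offset}
Let $(c_i,f_i,d_i,h_i)$, $i=1,2$, satisfy Assumption~\ref{ass:2}. Suppose that the traces $f_1*R_1$ and $f_2*R_2$ coincide on $(T_0,\infty)$ for some $T_0\in\R$. Then, with $\alpha=h_2/h_1$,
\[
c_2(z)=\alpha c_1(z/\alpha)\quad\text{for all }z\ge0,\qquad f_2=\alpha f_1,\qquad d_2=\alpha d_1.
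\]
In particular, if $h_1=h_2$ or $c_1(0)=c_2(0)$, then the two quadruples are equal.
\end{theorem}

\begin{proof}
By \eqref{eq:scaling} we may assume that $h_1=h_2=1$. We show in five steps that the two quadruples coincide. The notation $a\asymp b$ means that $a/b$ lies between two positive constants.

\step{1} We eliminate the wavelets. The difference of the traces has compact support, so $\hat f_1D_1-\hat f_2D_2$ is entire. Both $\hat f_i$ are holomorphic in a half-plane $\Re s>-\varepsilon$. Since $\log s$ is not meromorphic at $0$, Lemma~\ref{lem:log} gives
\begin{equation}\label{eq:match0}
\hat f_1(s)A_1^0(s^2)=\hat f_2(s)A_2^0(s^2)\quad\text{near }s=0.
\end{equation}
Thus the meromorphic function $\hat f_1/\hat f_2$ is even near $0$, and hence on the strip $|\Re s|<\varepsilon$. By reflection it extends to an even meromorphic function on $\C$, which we write as $m(s^2)$. The function $m$ is meromorphic on $\C$, and near $0$ it satisfies
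\[
A^0_2=mA_1^0,\qquad m(\lambda)=a\lambda^N(1+O(\lambda)),
\]
for some $a\ne0$ and $N\in\mathbb Z$.

\step{2} We move both poles to escaping branches. By Lemma~\ref{lem:loop}, there is a loop in $\C\setminus(\mathcal B_1\cup\mathcal B_2)$, based at a small $\lambda_*>0$, along which $k_1^0$ continues to a different zero. Continue $k_2^0$ along the same loop. Then continue both zeros to the half-plane $\Re\zeta<\log\delta$, and call the results $k_1(\zeta)$ and $k_2(\zeta)$. By the identity theorem,
\begin{equation}\label{eq:match}
A_2(k_2(\zeta),e^\zeta)=m(e^\zeta)A_1(k_1(\zeta),e^\zeta).
\end{equation}
The branch $k_1$ is escaping. Fix $\zeta$ with $-\Re\zeta$ large. By Lemma~\ref{lem:escape} and \eqref{eq:bessel}, the function $A_1(k_1(\zeta),e^\zeta)$ tends to infinity along the sequence $\zeta+2\pi ij$, $j\to\infty$, so it is not $2\pi i$-periodic. In view of \eqref{eq:match}, $k_2(\zeta)$ cannot be $k_2^0(e^\zeta)$. Hence $k_2$ is escaping too.

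\step{3} We show that $H_1=H_2$, $d_1=d_2$ and $N=0$. On a half-plane far enough to the left, $\Re\xi_1'>0$, so $\xi_1$ is injective there. Let
\[
S=\{w\in\C:\ \Re w<-w_*,\ |\Im w|<2\},
\]
with $w_*$ large. By \eqref{eq:xi} and Rouch\'e's theorem, $\xi_1$ takes each value $w\in S$ in the disc $|\zeta-2H_1w|<H_1|w|$. Thus $\xi_1$ has a holomorphic inverse $\zeta(w)$ on $S$. Put
\[
\phi(w)=\xi_2(\zeta(w)),\qquad\lambda(w)=e^{\zeta(w)}.
\]
As $w\to\infty$ in $S$, Lemma~\ref{lem:escape} and \eqref{eq:F} give
\[
\Re\phi\to-\infty,\qquad\phi'\to H_1/H_2,\qquad|\lambda(w)|\asymp|w|^2e^{-2H_1|w|},
\]
and \eqref{eq:match} becomes
\begin{equation}\label{eq:ode}
P_{d_2}(\phi(w))\,\phi'(w)=a\lambda(w)^NP_{d_1}(w)\big(1+O(\lambda(w))\big).
\end{equation}
The factor $\cosh(d_2\phi)$ does not vanish, so $\phi(w_l)$ is a negative zero of $J_0$ for all large $l$. Since $\phi(w_l)-\phi(w_{l+1})\to\pi H_1/H_2$, the ratio $H_1/H_2$ is a positive integer. After Step 2 the two media play symmetric roles, so $H_2/H_1$ is a positive integer as well. Hence $H_1=H_2=:H$. It follows that there is an integer $M$ such that
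\begin{equation}\label{eq:shift}
\phi(w_l)=w_{l+M}\quad\text{for all large }l,\qquad\phi(w)-w\to-M\pi\quad\text{as }w\to\infty\text{ in }S.
\end{equation}
By \eqref{eq:bessel}, $|P_d(w)|\le C|w|^{-1/2}e^{d|w|}$ on $S$, and the two sides are comparable where $\Im w\ge1/2$. On the line $\Im w=1$, equation \eqref{eq:ode} therefore gives
\[
e^{d_2|w|}\asymp|w|^{2N}e^{(d_1-2NH)|w|}.
\]
This forces $N=0$ and $d_1=d_2=:d$.

\step{4} We show that $M=0$ and $a=1$. Let $I_l=\int_{w_{l+1}}^{w_l}P_d(w)\dd w$. The integrand has constant sign, and $|I_l|\asymp l^{-1/2}e^{\pi dl}$ by \eqref{eq:bessel}. Integrating \eqref{eq:ode} and using \eqref{eq:shift}, we get
\[
I_{l+M}=aI_l\big(1+O(e^{-Hl})\big).
\]
Suppose that $M\ne0$, and fix a large $l$. Iteration gives $|I_{l+j|M|}|\asymp|a|^{j\operatorname{sgn}M}$ as $j\to\infty$. But $|I_{l+j|M|}|\asymp j^{-1/2}e^{\pi d|M|j}$, which is not comparable to any geometric sequence. Hence $M=0$, and then $a=1$.

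\step{5} We identify the media. Let $w\to\infty$ in $S$ along the line $\Im w=1$, and integrate \eqref{eq:ode} along the segment from the nearest zero $w_l$ to $w$. Since $\phi(w_l)=w_l$, $a=1$ and $N=0$, we obtain
\[
\int_w^{\phi(w)}P_d=O\big(|\lambda(w)P_d(w)|\big).
\]
By Cauchy's estimate, $|P_d'|\le C|P_d(w)|$ within distance $1/2$ of $w$. As $\phi(w)-w\to0$, the integral equals $P_d(w)(\phi(w)-w)(1+o(1))$. Therefore $\phi(w)=w+O(\lambda)$. The first relation in \eqref{eq:amp}, applied to each medium, and \eqref{eq:F} now give
\[
F_1(w)=\lambda^{-1}+O(1),\qquad F_2(w)=F_2(\phi(w))(1+O(\lambda))=\lambda^{-1}+O(1).
\]
Hence the function
\[
Q(w)=\int_0^H(q_1-q_2)(z)e^{-2wz}\dd z=-2w\,(F_1-F_2)(w)
\]
is $O(|w|)$ on the half-line $\Im w=1$, $\Re w\le0$. It is entire of exponential type, and bounded in $\Re w\ge0$. The Phragm\'en--Lindel\"of principle, applied to $Q(w)/(w-1)$ in the two left quadrants with vertex $i$, shows that $Q=O(1+|w|)$ on $\C$. So $Q$ is a polynomial. It tends to zero as $w\to+\infty$, and thus $Q\equiv0$ and $q_1=q_2$.

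It follows that $W_1=W_2$ and $k_1^0=k_2^0$. These poles were continued along the same path, so $k_1(\zeta)=k_2(\zeta)$. At $\zeta=\zeta(w_l)$ we also have $\xi_1=\xi_2=w_l$. Since $\xi_i^2=k_i^2-\beta_i^2\lambda$, this gives $\beta_1=\beta_2$, and hence $n_1=n_2$. Finally, $A_1^0=A_2^0\not\equiv0$, and \eqref{eq:match0} gives $f_1=f_2$.
\end{proof}

\begin{remark}
Some heterogeneity of the medium and some restriction on the wavelet are both necessary. In a homogeneous half-space the trace is $f(t-\varrho/c)/\varrho$, and a change of $c$ can be compensated by a delay of $f$. If arbitrary causal wavelets were allowed, then $f_1=R_2$ and $f_2=R_1$ would produce the same trace in any two media. The proof works because the layering produces a logarithmic singularity at zero frequency, which an exponentially decaying wavelet can neither create nor remove.
\end{remark}

\section{Concluding remarks}

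We have shown that one trace of a point source determines a layered wave speed of bounded variation in two settings. At zero offset, a finite record determines the speed exactly down to the depth it has reached, with Lipschitz stability in the absence of large jumps. At any positive offset, and for a medium that is homogeneous below an interface, the tail of the record determines both the medium and the source up to the unit of length.

Several questions remain open. The proof of Theorem~\ref{thm:offset} relies on analytic continuation and gives no stability estimate. It uses the jump at the deepest interface through \eqref{eq:F}, and we do not know whether a smooth transition to the homogeneous half-space can be allowed. It would also be interesting to treat a variable density and the elastic system, and to characterize what a finite record determines at positive offset.

\end{document}
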